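\documentclass[fleqn,reqno,11pt,a4paper]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathbf{A}}
\newcommand{\ert}{\mathsf{e}_{r\theta}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Xcal}{\mathcal{X}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Rigorous derivation of non-Newtonian thin-film equations]{Rigorous derivation of doubly degenerate thin-film equations from the two-phase Navier--Stokes system in the Taylor--Couette setting}
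\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the planar flow of two immiscible fluids with surface tension between two concentric cylinders. A non-Newtonian film of thickness $\eps$ adheres without slip to the inner cylinder, a Newtonian fluid fills the rest of the gap, and the outer cylinder may rotate. The thin-film equations used to describe this flow have so far been derived by formal asymptotics.

We prove that they are the limit of the full free-boundary Navier--Stokes system as $\eps\to0$. The result holds for every positive initial profile of finite energy, without smallness or further regularity, as long as the limit film stays positive. It covers all shear-thinning power laws as well as Ellis, Carreau and Newtonian fluids. The interface, the energy, the stress and the velocity converge strongly. The Navier--Stokes flow is only assumed to be a weak varifold solution with connected interface. We construct such solutions globally in time, and we show that the convergence fails if connectedness is dropped. For nearly circular shear-thinning films between cylinders at rest, the convergence is uniform in time up to translations.

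The proof also yields uniqueness and H\"older continuity of the third derivative for positive weak solutions of the limit equation.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the relation between the evolution problem
\begin{equation}\label{eq:TF}
\begin{cases}
\displaystyle\partial_t h+\partial_\theta\int_0^h y\,\psi\bigl(\beta+y(\partial_\theta h+\partial_\theta^3h)\bigr)\,dy=0, & t>0,\ \theta\in S^1,\\[1ex]
h(0,\cdot)=h_0, & \theta\in S^1,
\end{cases}
\end{equation}
and the fluid flow that it is meant to describe. The unknown $h$ is the rescaled height of a liquid film on the inner cylinder of a Taylor--Couette device. The constant $\beta\in\R$ is the shear stress exerted by the surrounding fluid, and $\psi$ gives the shear rate in the film as a function of the shear stress. For $\beta=0$ and the power law $\psi(\sigma)=|\sigma|^{\alpha-1}\sigma$, the equation takes the doubly degenerate form
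\begin{equation}\label{eq:PL}
\partial_t h+\tfrac1{\alpha+2}\,\partial_\theta\bigl(h^{\alpha+2}|\partial_\theta h+\partial_\theta^3h|^{\alpha-1}(\partial_\theta h+\partial_\theta^3h)\bigr)=0 .
\end{equation}

Throughout, $\psi\in C(\R)\cap C^1(\R\setminus\{0\})$ is odd, and there are $\alpha>0$ and $\delta\ge0$ such that
\begin{equation}\label{eq:psi}
C^{-1}(\delta+|\sigma|)^{\alpha-1}\le\psi'(\sigma)\le C(\delta+|\sigma|)^{\alpha-1},\qquad \sigma\neq0 .
\end{equation}
This includes power-law fluids ($\delta=0$), Ellis fluids ($\psi(\sigma)=\sigma+|\sigma|^{\alpha-1}\sigma$ with $\alpha>1$), Carreau fluids and Newtonian fluids. We also assume that
\begin{equation}\label{eq:hyp}
\alpha\ge1\qquad\text{or}\qquad \delta+|\beta|>0 .
\end{equation}
Among the examples, this excludes only the shear-thickening power law with $\beta=0$.

\medskip
\noindent\textbf{\textsc{Notation.}} We identify $S^1$ with $\R/2\pi\mathbb Z$, and we write $L_p$, $W^k_p$ and $H^k$ for Lebesgue and Sobolev spaces. We set
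\[
p=\alpha+1,\qquad q=\tfrac{\alpha+1}{\alpha},\qquad s=\min\{q,2\}>1 .
\]
The mean of $v\colon S^1\to\R$ is $\bar v$, and $\Pi_n$ is the projection onto the Fourier modes of order at most $n$. The polar components of a vector $\tau$ are $\tau_r,\tau_\theta$; on scalar functions, the subscripts $\theta$ and $z$ denote derivatives. We put $\A u=\nabla u+(\nabla u)^T$. For symmetric matrices we use the scalar product $S\cdot S'=\frac12S:S'$ and the corresponding norm. Thus $S:\nabla u=S\cdot\A u$, and $\ert=e_r\otimes e_\theta+e_\theta\otimes e_r$ has norm one. Finally, $B_1$ is the open unit disc, $d_{\mathcal H}$ is the Hausdorff distance, and $a\simeq b$ means $C^{-1}b\le a\le Cb$.

\subsection{Known results on the thin-film equation}
Equation \eqref{eq:TF} was obtained by formal matched asymptotics by Pernas-Casta\~no and Vel\'azquez \cite{PV} for Newtonian films, and by Lienstromberg, Pernas-Casta\~no and Vel\'azquez \cite{LPV} for general $\psi$. The following is known for nearly constant initial data.
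\begin{itemize}
\item For $\beta\ne0$ and smooth $\psi$, the interface approaches a circle whose center spirals to the origin \cite{PV,LPV}.
\item For $\alpha<1$, equation \eqref{eq:PL} has weak solutions that become circular in finite time \cite{LPV}.
\item For $\alpha>1$, Lienstromberg and Vel\'azquez \cite{LV} construct global weak solutions of \eqref{eq:PL} that approach a circle at the rate $t^{-1/(\alpha-1)}$.
\end{itemize}
These are theorems about the reduced model. They say something about the two-fluid flow only if the formal derivation is correct.

\subsection{Known results on the lubrication approximation}
For Darcy flow, the lubrication approximation was justified by Giacomelli and Otto \cite{GO}, Matioc and Prokert \cite{MP}, and Kn\"upfer and Masmoudi \cite{KM}. The result closest to ours is that of G\"unther and Prokert \cite{GP}. They derive the Newtonian thin-film equation from the Stokes flow of a single fluid, using uniform estimates in Sobolev spaces of high order. For non-Newtonian fluids, rigorous limits are known in thin domains with prescribed boundary, see for instance \cite{AS}. We are not aware of any rigorous derivation of a non-Newtonian thin-film equation from a free-boundary problem.

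High-order estimates are not a natural tool for \eqref{eq:PL}. For $\alpha>1$ the viscosity is infinite where the shear rate vanishes, and $\partial_\theta^3h$ is no better than $C^{1/\alpha}$ at a simple zero of the flux.

\subsection{The lubrication limit -- main results of the paper}
We prove the following, see Section \ref{sec:main} for precise statements.
\begin{itemize}
\item The two-phase Navier--Stokes system has global weak solutions with connected interface (Theorem \ref{thm:NS}).
\item For every positive $h_0\in H^1(S^1)$, problem \eqref{eq:TF} has a unique positive weak solution up to the first time $T_\ast\le\infty$ at which positivity is lost. Its third derivative is H\"older continuous for positive times (Theorem \ref{thm:TF}).
\item As the film thickness tends to zero, \emph{every} family of such weak Navier--Stokes solutions with initial profile $h_0$ converges to this solution on $[0,T_\ast)$. This is the main result (Theorem \ref{thm:main}).
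\item If the cylinders are at rest, the decay law of \cite{LV} holds for the Navier--Stokes interface, up to an error that is small uniformly in time (Corollary \ref{cor:decay}).
\end{itemize}
Inertia, different densities and the rotation of the outer cylinder are all retained, and the interface is not assumed to be a graph. We do not obtain a rate of convergence in $\eps$, and we make no statement beyond $T_\ast$.

\medskip
\noindent\textbf{\textsc{Related results.}} Varifold solutions for non-Newtonian two-phase flows go back to Plotnikov \cite{Pl}, whose planar varifolds are carried by curves, and to Abels \cite{Ab}. We take from \cite{AF,FN} the idea of encoding the constitutive law in the energy inequality by convex duality. Fischer and Hensel \cite{FH} use a relative energy to prove weak--strong uniqueness for varifold solutions with fixed parameters. We use a relative energy too, but only after passing to the limit. For non-Newtonian films on a flat substrate we refer to \cite{AG,GLN,JLN,LM}. The weak solutions of the power-law equations in \cite{AG,JLN,LPV,LV} are constructed without a uniqueness statement.

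\subsection{The two-phase Taylor--Couette setting}
Let $\Omega=\{1<|x|<R\}\subset\R^2$. A closed curve $\Gamma(t)$ divides $\Omega$ into the film $\Omega_-(t)$ and the outer region $\Omega_+(t)$. The densities $\rho_\pm>0$ and the outer viscosity $\mu>0$ are fixed. As in \cite{LPV,LV}, the film has thickness of order $\eps$ and the surface tension is of order $\eps^{-2}$. The film then evolves on the time scale $1/\eps$, which we take as the unit of time. The equations are
\begin{equation}\label{eq:NS}\tag{$NS_\eps$}
\begin{cases}
\rho_\pm\bigl(\eps\partial_tu+(u\cdot\nabla)u\bigr)=\Div S-\nabla P,\quad \Div u=0 &\text{in }\Omega_\pm(t),\\
\A u=\psi(|S|)\,S/|S| &\text{in }\Omega_-(t),\\
\A u=S/\mu &\text{in }\Omega_+(t),\\
[u]=0,\quad \eps V_n=u\cdot n,\quad [S-PI]\,n=\eps^{-2}\kappa\, n &\text{on }\Gamma(t),\\
u=0\ \text{ on }\{|x|=1\},\qquad u=\omega_\eps x^\perp\ \text{ on }\{|x|=R\}.
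\end{cases}
\end{equation}
Here $n$ points into $\Omega_+(t)$, $V_n$ is the normal velocity, $\kappa$ is the curvature, and $[\,\cdot\,]$ is the outer minus the inner trace. We assume that $\omega_\eps\to\omega$ and define
\begin{equation}\label{eq:couette}
\beta=\frac{2\mu\omega}{1-R^{-2}},\qquad U_c=\frac{\beta}{2\mu}(1-r^{-2})\,x^\perp .
\end{equation}
The field $U_c$ is the Couette flow of the outer fluid alone. Equation \eqref{eq:PL} corresponds to $\omega=0$.

\subsection{Outline of the paper}
Section \ref{sec:main} contains the definitions and the main results. In Section \ref{sec:NS} we construct weak solutions of \eqref{eq:NS} and derive bounds that are uniform in $\eps$. Section \ref{sec:TF} provides stability and regularity estimates for \eqref{eq:TF}. We pass to the limit in Section \ref{sec:limit}, and we treat large times in Section \ref{sec:long}.

\section{Weak solutions and the lubrication limit -- The main results}\label{sec:main}

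\noindent\textbf{\textsc{Definitions and basic facts for the thin-film equation.}} For $v\colon S^1\to\R$ let
\[
w[v]=\partial_\theta v+\partial_\theta^3v,\qquad e[v]=\frac12\int_{S^1}(v_\theta^2-v^2)\,d\theta,\qquad E[v]=e[v]+\pi\bar v^2 .
\]
By Plancherel's theorem,
\begin{equation}\label{eq:norms}
E[v]\simeq\|v-\Pi_1v\|_{H^1}^2,\qquad e[v]+\|\Pi_1v\|_{L_2}^2\simeq\|v\|_{H^1}^2 .
\end{equation}
Set $\Xcal_T=C([0,T];H^1(S^1))\cap L_p((0,T);W^3_p(S^1))$. We use the standard chain rule: if $v\in L_p((0,T);W^3_p(S^1))$, $j\in L_q((0,T)\times S^1)$ and $\partial_tv+\partial_\theta j=0$, then $v\in\Xcal_T$ and
\begin{equation}\label{eq:chain}
e[v(t)]-e[v(0)]=-\int_0^t\!\int_{S^1}j\,w[v]\,d\theta\,dt' .
\end{equation}
Indeed, \eqref{eq:chain} is elementary for the Fej\'er means of $v$. Applied to their differences, it shows that they form a Cauchy sequence in $C([0,T];H^1(S^1))$.

The surface velocity $Q_0$ and the flux $Q_1$ are defined by
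\[
Q_i(h,w)=\int_0^hy^i\,\psi(\beta+yw)\,dy,\qquad i=0,1 .
\]
A \emph{positive weak solution} of \eqref{eq:TF} on $[0,T]$ is a positive function $h\in\Xcal_T$ with $h(0)=h_0$ and $\partial_th+\partial_\theta Q_1(h,w[h])=0$ in the sense of distributions.

\begin{theorem}[Well-posedness and regularity]\label{thm:TF}
Let $h_0\in H^1(S^1)$ be positive. There are $T_\ast\in(0,\infty]$ and a function $h$ which, for every $T<T_\ast$, is the unique positive weak solution of \eqref{eq:TF} on $[0,T]$. If $T_\ast<\infty$, then $\inf_{[0,T_\ast)\times S^1}h=0$. For $T<T_\ast$ and almost every $t\in(0,T)$,
\begin{equation}\label{eq:reg}
\|\partial_th(t)\|_{H^1}\le C_T\,t^{-1},\qquad \|\partial_\theta Q_0(h,w[h])(t)\|_{L_\infty}\le C_T\,t^{-1+\frac1{5p}} .
\end{equation}
Moreover, $\partial_\theta^3h(t)$ is H\"older continuous with exponent $\min\{1,1/\alpha\}$ for $0<t<T_\ast$.
\end{theorem}

\noindent\textbf{\textsc{Weak solutions of the Navier--Stokes system.}} Let $\chi$ be the characteristic function of a subset of $\Omega$, which represents the film. An oriented varifold is a finite measure $V\ge0$ on the pairs $(x,\tau)$ with $x\in\overline\Omega$ and $|\tau|=1$. We write $|V|$ for its total mass and $\Gamma(V)$ for the support of its $x$-marginal. We say that $V$ \emph{bounds} $\chi$ if
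\begin{equation}\label{eq:bounds}
\int\zeta(x)\cdot\tau\,dV=\int_{B_1\cup\{\chi=1\}}\curl\zeta\,dx\qquad\text{for all }\zeta\in C^1(\R^2;\R^2).
\end{equation}
A closed Lipschitz curve in $\overline\Omega$ induces a varifold through its arc length and its unit tangent. It bounds $\chi$ if and only if its winding number is almost everywhere the characteristic function of $B_1\cup\{\chi=1\}$.

\begin{definition}\label{def:conn}
A varifold $V$ that bounds $\chi$ is \emph{connected} if every point of $\Gamma(V)$ lies on a closed Lipschitz curve in $\overline\Omega$ which bounds $\chi$ and has length at most $|V|$.
\end{definition}

Every positively oriented rectifiable Jordan curve around the inner cylinder is connected in this sense. Overhangs, self-contact, multiple sheets and infinitely fine wrinkles are all admitted.

Let $\Psi(\sigma)=\int_0^\sigma\psi$, and let $\Psi^\ast$ be its convex conjugate. These functions grow like $|\sigma|^p$ and $|k|^q$, respectively. We put $\rho=\rho_-\chi+\rho_+(1-\chi)$ and
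\[
F=\chi\bigl(\Psi^\ast(|\A u|)+\Psi(|S|)\bigr)+(1-\chi)\bigl(\tfrac\mu2|\A u|^2+\tfrac1{2\mu}|S|^2\bigr).
\]
Then $F\ge S\cdot\A u$, with equality exactly where the constitutive laws in \eqref{eq:NS} hold. Let $\Vcal$ be the space of solenoidal fields in $C^\infty(\overline\Omega;\R^2)$ that vanish on $\partial\Omega$. A \emph{reference field} is a smooth solenoidal field $U$ with the boundary values prescribed in \eqref{eq:NS}.

\begin{definition}\label{def:weak}
A \emph{weak solution} of \eqref{eq:NS} on $[0,T]$, with initial velocity $u_0$, initial film $\chi_0$ and initial length $L_0$, consists of
\begin{itemize}
\item a solenoidal field $u\in L_\infty((0,T);L_2(\Omega))\cap L_s((0,T);W^1_s(\Omega))$ with the prescribed boundary values,
\item a characteristic function $\chi\in C([0,T];L_1(\Omega))$ with $\chi(0)=\chi_0$,
\item a symmetric trace-free matrix field $S$ with $F\in L_1((0,T)\times\Omega)$,
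\item a weakly measurable family of varifolds $V_t$ of bounded mass, where $V_t$ bounds $\chi(t)$.
\end{itemize}
With the conventions $u(0)=u_0$ and $|V_0|=L_0$, we require the following for almost every $t$.
\begin{itemize}
\item[(i)] For all $\varphi\in C^1(\overline\Omega)$, we have $\eps\int_\Omega\chi\varphi\,dx\big|_0^t=\int_0^t\int_\Omega\chi\,u\cdot\nabla\varphi\,dx\,dt'$.
\item[(ii)] For all $\xi\in\Vcal$,
\[
\eps\int_\Omega\rho u\cdot\xi\,dx\Big|_0^t+\int_0^t\Bigl(\int_\Omega(S-\rho u\otimes u):\nabla\xi\,dx+\eps^{-2}\!\int\tau\otimes\tau:\nabla\xi\,dV_{t'}\Bigr)dt'=0 .
\]
\item[(iii)] For all reference fields $U$,
\[
\Bigl(\frac12\int_\Omega\rho|u-U|^2dx+\eps^{-2}|V|\Bigr)\Big|_0^t+\int_0^tI^U\,dt'\le0,
\]
where
\[
I^U=\eps^{-1}\!\int_\Omega\bigl(F-S\cdot\A U+\rho(u-U)\cdot(u\cdot\nabla)U\bigr)dx-\eps^{-3}\!\int\tau\otimes\tau:\nabla U\,dV_t .
\]
\item[(iv)] $V_t$ is connected.
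\end{itemize}
\end{definition}

Classical solutions are weak solutions. Conversely, suppose that a weak solution is smooth and that $V_t$ is the varifold of its interface for $t\ge0$. Then (i) and (ii) give equality in (iii) with $S\cdot\A u$ in place of $F$, so (iii) enforces the constitutive laws. The left-hand side of (iii) does not depend on $U$, as one sees by using (i) with $\varphi=|U|^2$ and (ii) with the difference of two reference fields. As usual, (ii) extends to time-dependent test fields.

\begin{theorem}[Global existence]\label{thm:NS}
Let $\eps>0$, and let $u_0$ belong to the closure of $\Vcal$ in $L_2(\Omega)$. Let $\Gamma_0\subset\Omega$ be a rectifiable Jordan curve of length $L_0$ around the inner cylinder, and let $\chi_0$ be the characteristic function of the enclosed part of $\Omega$. Then \eqref{eq:NS} has a weak solution with these data that is defined for all $t\ge0$.
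\end{theorem}

\noindent\textbf{\textsc{The limit $\eps\to0^+$.}} We use the stretched coordinate
\[
z=\frac{r^2-1}{2\eps},\qquad dx=\eps\,dz\,d\theta,\qquad \partial_r=\frac r\eps\,\partial_z ,
\]
and we write $\iint$ for integrals over $\Omega$ with respect to $dz\,d\theta$. The \emph{height} of a film $\chi$, and its \emph{rescaled surface energy} when the interface has length $L$, are
\[
h_\eps(\theta)=\int\chi(\theta,z)\,dz,\qquad e_\eps[\chi,L]=\eps^{-2}\Bigl(L-2\pi-\int_\Omega\chi\,dx\Bigr).
\]
We say that the data $(u_{0,\eps},\chi_{0,\eps},L_{0,\eps})$ \emph{have the profile} $h_0$ if
\begin{equation}\label{eq:data}
u_{0,\eps}\to U_c\ \text{ in }L_2(\Omega),\qquad \iint|\chi_{0,\eps}-\one_{\{z<h_0\}}|\to0,\qquad \limsup_{\eps\to0}e_\eps[\chi_{0,\eps},L_{0,\eps}]\le e[h_0].
\end{equation}
For every positive $h_0\in H^1(S^1)$, the velocity $U_c$ and the curve $r=1+\eps h_0(\theta)$ satisfy \eqref{eq:data} and are admissible in Theorem \ref{thm:NS}.

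\begin{theorem}[Lubrication limit]\label{thm:main}
There is a number $\mathrm{Re}_0>0$, depending only on $R$, with the following property. Let $\rho_+|\omega|/\mu\le\mathrm{Re}_0$, let $h_0\in H^1(S^1)$ be positive, let $h$ be the solution of \eqref{eq:TF}, and let $T<T_\ast$. Let $(u_\eps,\chi_\eps,S_\eps,V^\eps)$ be any weak solutions of \eqref{eq:NS} on $[0,T]$ whose data have the profile $h_0$. Then the following holds as $\eps\to0^+$.
\begin{itemize}
\item[(i)] The interfaces $\Gamma_\eps(t)=\Gamma(V^\eps_t)$ satisfy
\[
\esssup_{0<t<T}\ \eps^{-1}d_{\mathcal H}\bigl(\Gamma_\eps(t),\{r=1+\eps h(t,\theta)\}\bigr)\longrightarrow0 .
\]
\item[(ii)] The surface energy and the bulk velocity satisfy
\[
\esssup_{0<t<T}\Bigl(\bigl|e_\eps[\chi_\eps(t),|V_t^\eps|]-e[h(t)]\bigr|+\|u_\eps(t)-U_c\|_{L_2(\Omega)}\Bigr)\longrightarrow0 .
\]
\item[(iii)] Let $\sigma=\beta+(h-z)w[h]$. As functions of $(t,\theta,z)$,
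\begin{align*}
\chi_\eps S_\eps&\longrightarrow\one_{\{z<h\}}\,\sigma\,\ert&&\text{strongly in }L_p,\\
\chi_\eps\A u_\eps&\longrightarrow\one_{\{z<h\}}\,\psi(\sigma)\,\ert&&\text{strongly in }L_q,\\
\eps^{-1}\chi_\eps u_\eps&\longrightarrow\one_{\{z<h\}}\Bigl(\int_0^z\psi(\sigma)\,dz'\Bigr)e_\theta&&\text{strongly in }L_s .
\end{align*}
\end{itemize}
\end{theorem}

The bound on the Reynolds number serves only to make the Couette flow stable. A condition of this kind is already part of the formal derivation in \cite{LPV}, and it is void for \eqref{eq:PL}.

A direct comparison of \eqref{eq:NS} with an approximate solution would produce a Gronwall factor $e^{C/\eps}$, because a shear rate of order one acts over a time of order $1/\eps$. We therefore pass to the limit first. Connectedness and the energy bound confine the interface to a small neighbourhood of a graph. For test fields that have no shear in this neighbourhood, the singular part of the capillary force vanishes (Lemma \ref{lem:cap}). The limit is a \emph{relaxed solution} of \eqref{eq:TF}. In a relaxed solution the constitutive law is not yet identified, and length that is lost in the limit exerts an unknown tangential stress on the surface. Both defects are removed by a weak--strong uniqueness principle (Proposition \ref{prop:stab}). It requires the Lipschitz constant of the surface velocity to be integrable in time, which is the content of \eqref{eq:reg}.

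\section{The Navier--Stokes system -- Global existence and uniform estimates}\label{sec:NS}

\subsection{Existence of weak solutions}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:NS}}]
(i) \emph{Approximation.} Fix a reference field $U$ and linearly independent fields $\xi_j\in\Vcal$ whose span is dense in $\Vcal$ for the $C^1(\overline\Omega)$-norm. We seek $u_n=U+\sum_{j\le n}c_j(t)\xi_j$ with $u_n(0)\to u_0$ in $L_2$. Let $\Gamma_n(t)$ and $\chi_n(t)$ be obtained by transporting $\Gamma_0$ and $\chi_0$ with the smooth flow of $u_n/\eps$. Let $V^n_t$ be the varifold of the positively oriented Jordan curve $\Gamma_n(t)$, and define $S_n$ by the constitutive laws. We require
\[
\int_\Omega\rho_n\bigl(\eps\partial_tu_n+(u_n\cdot\nabla)u_n\bigr)\cdot\xi_j+S_n:\nabla\xi_j\,dx+\eps^{-2}\!\int\tau\otimes\tau:\nabla\xi_j\,dV^n_t=0,\qquad j\le n .
\]
The mass matrix is uniformly positive definite, and all coefficients depend continuously on $(c_j)\in C([0,t];\R^n)$. Schauder's theorem therefore gives a local solution.

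We have $\eps\frac{d}{dt}|V^n_t|=\int\tau\otimes\tau:\nabla u_n\,dV_t^n$. Testing with $u_n-U$ thus gives Definition \ref{def:weak}\,(iii) with equality. Since $|S_n\cdot\A U|\le\frac12F_n+C$, Gronwall's lemma bounds $\|u_n\|_{L_2}$, $|V^n_t|$ and $\int_0^T\int_\Omega F_n$ on every bounded time interval, uniformly in $n$. Hence $u_n$ exists globally. By Korn's inequality it is bounded in $L_s((0,T);W^1_s(\Omega))$.

(ii) \emph{Compactness.} We pass to subsequences, diagonally in $T$. The functions $\chi_n$ are bounded in $BV(\Omega)$ and uniformly Lipschitz in time with values in $H^{-1}(\Omega)$. Hence $\chi_n\to\chi$ in $C([0,T];L_1(\Omega))$. The functions $t\mapsto\int\rho_nu_n\cdot\xi_j$ are equicontinuous and may be assumed to converge uniformly for every $j$. Two weak accumulation points $u,u'$ of $u_n(t)$ then satisfy $\int\rho(t)|u-u'|^2=0$. Thus $u_n(t)\rightharpoonup u(t)$ in $L_2$ for every $t$.

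The embedding $W^1_s(\Omega)\subset L_2(\Omega)$ is compact, so $\|f\|_{L_2}\le\eta\|f\|_{W^1_s}+C_\eta\|f\|_{H^{-1}}$ for every $\eta>0$. It follows that $u_n\to u$ in $L_s((0,T);L_2(\Omega))$. Hence $u_n\to u$ in $L_2((0,T)\times\Omega)$, and $u_n(t)\to u(t)$ in $L_2(\Omega)$ for almost every $t$.

Let $S$ be a weak limit of $S_n$, and let $V$ be a weak-$\ast$ limit of $V^n$ in $L_\infty$ with values in measures. The total energies are bounded in $BV(0,T)$, so they converge pointwise by Helly's theorem. The kinetic energies converge almost everywhere, and therefore so do the lengths:
\begin{equation}\label{eq:length}
|V^n_t|\to|V_t|\qquad\text{for almost every }t .
\end{equation}
Now \eqref{eq:bounds} and Definition \ref{def:weak}\,(i)--(iii) pass to the limit. For (iii) we use weak lower semicontinuity of convex integrals of $\chi_n\A u_n$, $\chi_nS_n$, $(1-\chi_n)\A u_n$ and $(1-\chi_n)S_n$.

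(iii) \emph{Connectedness.} For an open disc $D$ with rational center and radius and for $n_0\in\mathbb N$, consider the Borel set of times at which $\Gamma_n(t)\cap\overline D=\emptyset$ for all $n\ge n_0$. By weak-$\ast$ convergence, $\Gamma(V_t)\cap D=\emptyset$ for almost all these times. There are countably many pairs $(D,n_0)$. Hence, for almost every $t$, each $x\in\Gamma(V_t)$ is a limit of points of $\Gamma_n(t)$ along a subsequence. Parametrise these curves with constant speed. By the Arzel\`a--Ascoli theorem and \eqref{eq:length}, a further subsequence converges to a closed Lipschitz curve through $x$ of length at most $|V_t|$. This curve bounds $\chi(t)$, because line integrals pass to the limit.
\end{proof}

Connectedness cannot be omitted from Theorem \ref{thm:main}. Without it, a negligible amount of length spread through the fluid can hold any film at rest.

\begin{proposition}\label{prop:counter}
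Let $\omega_\eps=0$, and let $h_0\in C^\infty(S^1)$ be positive. There are time-independent quadruples $(0,\chi_\eps,0,V^\eps)$ which satisfy Definition \ref{def:weak} except for (iv), and whose data have the profile $h_0$.
\end{proposition}

\begin{proof}
Let $\Gamma=\{r=1+\eps h_0\}$, with varifold $V_\Gamma$ and enclosed film $\chi_\eps$. The tangential derivative of its curvature is $O(\eps)$. Every $\xi\in\Vcal$ has the form $\nabla^\perp\varphi$, where $\varphi$ and $\nabla\varphi$ vanish on $\{r=1\}$. Integrating by parts twice along $\Gamma$ gives
\[
\Bigl|\int\tau\otimes\tau:\nabla\xi\,dV_\Gamma\Bigr|\le C\eps\int_\Gamma|\varphi|\le C\eps^{5/2}\|\nabla^2\varphi\|_{L_2}\le C\eps^{5/2}\|\A\xi\|_{L_2}.
\]
By the Riesz theorem there is a symmetric trace-free field $\Sigma$ with $\|\Sigma\|_{L_2}\le C\eps^{5/2}$ and $\int\Sigma:\nabla\xi\,dx=-\int\tau\otimes\tau:\nabla\xi\,dV_\Gamma$ for all $\xi\in\Vcal$. Write $\Sigma=|\Sigma|(2b\otimes b-I)$ with a measurable unit field $b$, and set
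\[
V^\eps=V_\Gamma+|\Sigma|\,dx\otimes(\delta_{b(x)}+\delta_{-b(x)}),\qquad L_{0,\eps}=|V^\eps| .
\]
Then $V^\eps$ bounds $\chi_\eps$, its capillary term vanishes on $\Vcal$, and $|V^\eps|-|V_\Gamma|=O(\eps^{5/2})=o(\eps^2)$.
\end{proof}

\subsection{Interfaces of bounded rescaled energy}
Suppose that $V$ bounds $\chi$. Applying \eqref{eq:bounds} to the one-forms $f\,d\theta$ and $f\,dz$ with $f\in C^1(\overline\Omega)$, extended arbitrarily to $\R^2$, we obtain
\begin{equation}\label{eq:forms}
\int f\,\frac{\tau_\theta}r\,dV=\int_{S^1}f(\theta,0)\,d\theta+\iint\chi f_z,\qquad \int f\,\frac{r\tau_r}\eps\,dV=-\iint\chi f_\theta .
\end{equation}
The choice $f=r$ in the first identity yields
\begin{equation}\label{eq:XY}
e_\eps[\chi,|V|]=X-\iint\chi\,\frac{1-r^{-1}}\eps,\qquad\text{where}\quad X=\eps^{-2}\!\int(1-\tau_\theta)\,dV .
\end{equation}
Note that $0\le(1-r^{-1})/\eps\le z$ and $\tau_r^2\le2(1-\tau_\theta)$.

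\begin{lemma}\label{lem:geom}
Let $c_0,K>0$, and let $\eps$ be small depending on $c_0$ and $K$. Suppose that $V$ bounds $\chi$ and is connected, that $\bar h_\eps\le c_0$, and that $e_\eps[\chi,|V|]\le K$. Then, with $C_1=C_1(c_0,R)$,
\begin{equation}\label{eq:confine}
X\le C_1(1+K),\qquad z\le C_1\sqrt{1+K}\quad\text{on $\Gamma(V)$ and almost everywhere on }\{\chi=1\}.
\end{equation}
Moreover, the following holds with $C=C(c_0,K,R)$.
\begin{itemize}
\item[(i)] Every ray from the origin meets $\Gamma(V)$. For $(\theta,z)\in\Gamma(V)$ and almost every $\theta'$, we have $|z-h_\eps(\theta')|\le C(|\theta-\theta'|^{1/2}+\eps)$. The same bound holds almost everywhere for $|h_\eps(\theta)-h_\eps(\theta')|$.
\item[(ii)] We have $\chi=\one_{\{z<h_\eps\}}$ almost everywhere outside the strip $|z-h_\eps|\le C\eps$, and
\[
\bigl|e_\eps[\chi,|V|]-X+\tfrac12\|h_\eps\|_{L_2}^2\bigr|\le C\eps .
\]
\item[(iii)] For $f,g\in C^1(S^1)$ with $f\ge0$,
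\[
\frac1{2\eps^2}\int f\tau_r^2\,dV\ge-\int_{S^1}\Bigl(h_\eps\,(fg)_\theta+\frac12fg^2\Bigr)d\theta-C\eps\|fg^2\|_{L_\infty}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
The first identity in \eqref{eq:forms} with $f=r$ gives $\int\tau_\theta\,dV\ge2\pi$. Hence $\eps^2X\le|V|-2\pi\le2\pi c_0\eps+K\eps^2\le1$. With $f=f(\theta)$, the same identity shows that every ray meets $\Gamma(V)$.

Let $\gamma$ be a curve as in Definition \ref{def:conn}. Identity \eqref{eq:XY} holds for $\gamma$ with the same $\chi$, and $\gamma$ is not longer than $|V|$. Therefore $\int_\gamma(1-\tau_\theta)\le\eps^2X$. Consider an arc of $\gamma$ of length $l$ along which the polar angle changes by $\Delta=\int\tau_\theta/r$. Then $l\le R\int r^{-1}\le R(\Delta+\eps^2X)$. By the Cauchy--Schwarz inequality, $z$ changes along this arc by at most $R\eps^{-1}\int|\tau_r|\le R\sqrt{2lX}$.

Two points $(\theta,z)$ and $(\theta',z')$ of $\gamma$ split it into two arcs whose values of $\Delta$ add up to $2\pi$. The smaller value is at most the distance $|\theta-\theta'|$ in $S^1$. Consequently,
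\begin{equation}\label{eq:holder}
|z-z'|\le C(R)\sqrt{X\,(|\theta-\theta'|+\eps^2X)}.
\end{equation}
Let $z_-(\theta')$ and $z_+(\theta')$ be the lowest and the highest point of $\gamma$ on the ray with angle $\theta'$. The winding number of $\gamma$ is $1$ below $z_-$ and $0$ above $z_+$. So $z_-\le h_\eps\le z_+$ almost everywhere, and \eqref{eq:holder} remains true with $z'=h_\eps(\theta')$.

In particular, $z\le c_0+C\sqrt X$ on $\gamma$, and hence on $\{\chi=1\}$. By \eqref{eq:XY} we get $X\le K+2\pi c_0(c_0+C\sqrt X)$. Every point of $\Gamma(V)$ lies on some curve $\gamma$, so \eqref{eq:confine} and (i) follow. Statement (ii) follows from $z_+-z_-\le C\eps$, from \eqref{eq:XY} and from $(1-r^{-1})/\eps=z+O(\eps)$.

For (iii), multiply the inequality $\frac{\tau_r^2}{2\eps^2}\ge g\frac{r\tau_r}\eps-\frac12g^2r^2$ by $f$ and integrate. Then use $\int|r^2-\tau_\theta/r|\,dV\le C\eps$ and \eqref{eq:forms}.
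\end{proof}

\subsection{Uniform estimates}
We now assume the hypotheses of Theorem \ref{thm:main}, and we drop the index $\eps$ from $u,\chi,S,V$. The Couette flow is not a suitable reference field, because it shears the interface. We use instead a field that vanishes in a layer containing the film.

Let $M\ge1$, to be fixed below. Let $\eta=\eta(z)$ be smooth with $0\le\eta\le1$, $\eta=0$ for $z\le M$ and $\eta=1$ for $z\ge M+1$. Set
\[
U_\eps=\Bigl(\frac{\beta_\eps}\mu\int_1^r\eta\,\frac{dr'}{r'^3}\Bigr)x^\perp,\qquad S_c=\beta_\eps r^{-2}\,\ert ,
\]
where $\beta_\eps$ is determined by $U_\eps=\omega_\eps x^\perp$ at $r=R$. Then $\mu\A U_\eps=\eta S_c$ and $\Div S_c=0$. For fixed $M$ we have $\beta_\eps\to\beta$ and $U_\eps\to U_c$ uniformly. We write $v=u-U_\eps$, $I_\eps=I^{U_\eps}$, $e_\eps(t)=e_\eps[\chi(t),|V_t|]$, and
\[
\Ecal_\eps(t)=\frac12\int_\Omega\rho(0)|v(0)|^2dx+e_\eps(0)-\int_0^tI_\eps\,dt' .
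\]
The function $\Ecal_\eps$ is continuous. The area of the film is conserved, so the energy inequality and \eqref{eq:data} give
\begin{equation}\label{eq:energy}
\frac12\int_\Omega\rho|v|^2dx+e_\eps(t)\le\Ecal_\eps(t)\quad\text{for almost every }t,\qquad \limsup_{\eps\to0}\Ecal_\eps(0)\le e[h_0].
\end{equation}
Finally, let
\begin{align*}
I^-_\eps&=\iint\chi\bigl(\Psi^\ast(|\A u|)+\Psi(|S|)-S_c\cdot\A u\bigr),\\
I^+_\eps&=\frac1{4\mu}\iint(1-\chi)\bigl(|\mu\A u-S_c|^2+|S-S_c|^2\bigr),\\
I^0_\eps&=\frac1\mu\iint(1-\chi)(1-\eta)(S-S_c)\cdot S_c,\\
D_\eps&=\iint\chi\bigl(|\A u|^q+|S|^p\bigr)+I_\eps^+ .
\end{align*}

\begin{proposition}[Uniform bounds]\label{prop:bounds}
If $\mathrm{Re}_0$ is small enough, there are $M,K,C$ such that the following holds for small $\eps$. We have $\Ecal_\eps\le K$ on $[0,T]$ and $\int_0^TD_\eps\,dt\le C$. For almost every $t\in(0,T)$, we have $\|u(t)\|_{L_2(\Omega)}\le C$ and
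\begin{equation}\label{eq:Ilow}
I_\eps\ge I^-_\eps+I^+_\eps+I^0_\eps-C\eps^2\ge-C .
\end{equation}
\end{proposition}

\begin{proof}
(i) Consider a time at which the film and $\Gamma(V_t)$ lie in $\{z<M\}$. Then the varifold term in $I_\eps$ vanishes. The term $\int\rho\,v\cdot(U_\eps\cdot\nabla)U_\eps$ vanishes as well, since $(U_\eps\cdot\nabla)U_\eps$ is a gradient and $\rho=\rho_+$ on its support. Subtracting $\eps^{-1}\int S_c\cdot\A v\,dx=0$ and completing squares, we find
\[
I_\eps=I^-_\eps+2I^+_\eps+I^0_\eps+\rho_+\iint v\cdot(v\cdot\nabla)U_\eps .
\]
The last term is bounded in modulus by $\frac{\rho_+|\beta_\eps|}{2\mu}\iint_{\{z>M\}}|v|^2$. Let $\widetilde U$ be the azimuthal field with $\mu\A\widetilde U=S_c$ that equals $U_\eps$ for $z\ge M+1$. Then $\iint_{\{z>M\}}|\widetilde U-U_\eps|^2\le C\eps^2$. The field $u-\widetilde U$ vanishes at $r=R$, and the annuli $\{z>M\}$ converge smoothly to $\Omega$. Korn's inequality on these annuli therefore gives
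\[
\iint_{\{z>M\}}|v|^2\le C(R)\mu^{-1}I_\eps^++C\eps^2 .
\]
In view of \eqref{eq:couette}, we can choose $\mathrm{Re}_0=\mathrm{Re}_0(R)$ such that the last term is bounded by $I^+_\eps+C\eps^2$. This is the first inequality in \eqref{eq:Ilow}. Young's inequality then gives
\begin{equation}\label{eq:ID}
I_\eps\ge cD_\eps-C_2M,
\end{equation}
with $c,C_2>0$ independent of $M$, provided that $\eps$ is small depending on $M$.

(ii) Let $C_1$ be the constant of Lemma \ref{lem:geom} for $c_0=\bar h_0+1$. Put $K=|e[h_0]|+2+C_2MT$, and fix $M$ so large that $C_1\sqrt{1+K}<M$. As long as $\Ecal_\eps\le K$, estimates \eqref{eq:energy} and \eqref{eq:confine} show that step (i) applies at almost every time. Then \eqref{eq:ID} gives $\Ecal_\eps\le K-1$. By continuity, $\Ecal_\eps\le K$ on all of $[0,T]$. Since $e_\eps(t)\ge-2\pi c_0M$ by \eqref{eq:XY}, the remaining bounds follow from \eqref{eq:energy} and \eqref{eq:ID}.
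\end{proof}

The next lemma shows that inertia is negligible near the film, for every $\alpha>0$.

\begin{lemma}\label{lem:korn}
Let $\Omega_d=\{1<r<1+d\}$ with $d$ small. If $f\in W^1_s(\Omega;\R^2)$ vanishes on $\{r=1\}$, then
\begin{equation}\label{eq:korn}
d^{-1}\|f\|_{L_s(\Omega_d)}+d^{\frac2s-2}\|f\|_{L_2(\Omega_d)}\le C\|\A f\|_{L_s(\Omega_{2d})} .
\end{equation}
Consequently, for every $Z>0$,
\begin{equation}\label{eq:ubound}
\int_0^T\!\!\iint_{\{z<Z\}}|u/\eps|^s\,dt\le C_Z,\qquad \int_0^T\!\!\iint_{\{z<Z\}}|u|^2\,dt\le C_Z\,\eps^{2s-2}.
\end{equation}
\end{lemma}

\begin{proof}
Extend $f$ by zero to $B_1$. Cover $\Omega_d$, with bounded overlap, by discs of radius $2d$ with centers $x_j\in\partial B_1$. In each of them, $f$ vanishes on the disc of radius $d$ around $(1-d)x_j$. All these configurations are similar. Korn's and Sobolev's inequalities and scaling thus give the estimate on each disc, and summation gives \eqref{eq:korn} because $s\le2$.

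Now take $d=Z\eps$ and note that $\|\A u\|^s_{L_s(\Omega_{2d})}\le C_Z\eps(1+D_\eps)$. This yields the first bound in \eqref{eq:ubound}. The second follows from $\|u\|_{L_2(\Omega_d)}^2\le C\|u\|^s_{L_2(\Omega_d)}\le C_Z\eps^{2s-1}(1+D_\eps)$.
\end{proof}

\section{Stability and regularity estimates for the thin-film equation}\label{sec:TF}

\subsection{Relaxed solutions and weak--strong uniqueness}
The violation of the constitutive law by a shear rate $k$ and a shear stress $\sigma$ is measured by
\[
G(k,\sigma)=\Psi^\ast(k)+\Psi(\sigma)-k\sigma\ge0 ,
\]
which vanishes if and only if $k=\psi(\sigma)$. In what follows, $y$ is the depth below the surface.

\begin{definition}\label{def:relaxed}
A \emph{relaxed solution} on $[0,T]$ consists of a positive height $H\in\Xcal_T$, a shear rate $k\in L_q(\{(t,\theta,y):0<y<H\})$, a surface stress $m\in L_p((0,T)\times S^1)$ and an energy defect $0\le\lambda\in L_\infty(0,T)$. With
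\[
W=w[H],\qquad \sigma=\beta+m+yW,\qquad J_i=\int_0^Hy^ik\,dy,
\]
we require that $\partial_tH+\partial_\theta J_1=0$ and that, for almost every $t$,
\begin{gather}
\Bigl|\int_{S^1}m(t)f\,d\theta\Bigr|\le3\lambda(t)\|f_\theta\|_{L_\infty}\qquad\text{for all }f\in W^1_\infty(S^1),\label{eq:R1}\\
\lambda(t)+\int_0^t\!\int_{S^1}\Bigl(\int_0^HG(k,\sigma)\,dy+mJ_0\Bigr)d\theta\,dt'\le0 .\label{eq:R2}
\end{gather}
\end{definition}

A positive weak solution is a relaxed solution with $m=0$, $\lambda=0$ and $k=\psi(\sigma)$.

In the following estimates, all heights range over a fixed compact subset of $(0,\infty)$, on which the constants may depend. We use an elementary property of affine functions:
\begin{equation}\label{eq:affine}
\bigl|\{y\in(0,h):|a+by|<\vartheta(|a|+|b|)\}\bigr|\le C\vartheta,\qquad\vartheta>0 .
\end{equation}
Put $N=\delta+|\beta|+|w|$. Since $\alpha-1>-1$, property \eqref{eq:affine} gives
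\begin{equation}\label{eq:average}
\int_0^hy^i(\delta+|\beta+yw|)^{\alpha-1}dy\simeq N^{\alpha-1},\qquad i=0,1,2 .
\end{equation}
Together with \eqref{eq:psi} this yields, for $i=0,1$,
\begin{equation}\label{eq:Q}
|Q_i|+|\partial_hQ_i|\le CN^\alpha,\qquad \partial_wQ_i\simeq N^{\alpha-1},\qquad wQ_1\ge c|w|^p-C .
\end{equation}

\begin{lemma}\label{lem:point}
Let $m,w,W\in\R$ and $k\in L_q(0,H)$, and let $\sigma$ and $J_i$ be as in Definition \ref{def:relaxed}. Set $\sigma_0=\beta+yw$ and
\[
\Gcal=\int_0^H\bigl(G(k,\sigma_0)+G(\psi(\sigma_0),\sigma)\bigr)dy,\qquad \Theta=1+|m|^p+|w|^p+|W|^p+\int_0^H|k|^q\,dy .
\]
Then
\begin{gather}
\Gcal=\int_0^HG(k,\sigma)\,dy+m\bigl(J_0-Q_0(H,w)\bigr)+(W-w)\bigl(J_1-Q_1(H,w)\bigr),\label{eq:ident}\\
N^\alpha\bigl(|m|+|W-w|\bigr)+|J_1-Q_1(H,w)|\le C\sqrt{\Gcal\,\Theta}.\label{eq:coerc}
\end{gather}
\end{lemma}

\begin{proof}
To obtain \eqref{eq:ident}, integrate the identity
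\[
G(k,\sigma_0)+G(\psi(\sigma_0),\sigma)=G(k,\sigma)+(k-\psi(\sigma_0))(\sigma-\sigma_0).
\]
By \eqref{eq:psi} we have, for $a\ne b$,
\begin{equation}\label{eq:bregman}
G(\psi(a),b)\ge c(\delta+|a|+|b|)^{\alpha-1}|a-b|^2,\qquad |\psi(a)-\psi(b)|\le C(\delta+|a|+|b|)^{\alpha-1}|a-b| .
\end{equation}
Let $\Delta=|m|+|W-w|$. By \eqref{eq:affine}, both $\delta+|\sigma_0|\simeq N$ and $|\sigma-\sigma_0|\simeq\Delta$ hold on a subset of $(0,H)$ of measure at least $H/2$. Hence $\Gcal\ge c(N+\Delta)^{\alpha-1}\Delta^2$, and $N^{2\alpha}\Delta^2\le C(N+\Delta)^p\,\Gcal\le C\Gcal\Theta$.

Next write $k=\psi(\sigma_1)$ and $n=\delta+|\sigma_0|+|\sigma_1|$. By \eqref{eq:bregman} we have $|k-\psi(\sigma_0)|^2\le Cn^{\alpha-1}G(k,\sigma_0)$, and therefore
\[
|J_1-Q_1(H,w)|^2\le C\,\Gcal\int_0^Hn^{\alpha-1}dy .
\]
If $\alpha\ge1$, the last integral is at most $C\Theta$. If $\alpha<1$, it is at most $CN^{\alpha-1}\le C$ by \eqref{eq:average} and \eqref{eq:hyp}.
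\end{proof}

The next estimate contains a parameter $\ell$, which will be used to prove regularity in time.

\begin{proposition}[Stability]\label{prop:stab}
Let $(H,k,m,\lambda)$ be a relaxed solution on $[0,T]$. Let $\ell\in[\frac12,1]$, and let $h\in\Xcal_T$ be a positive solution of $\partial_th+\ell\,\partial_\theta Q_1(h,w)=0$, where $w=w[h]$. Assume that
\[
m=0\qquad\text{or}\qquad \partial_\theta Q_0(h,w)\in L_1((0,T);L_\infty(S^1)).
\]
Then, for almost every $t$,
\[
\|H(t)-h(t)\|_{H^1}^2+\lambda(t)+\int_0^t\!\int_{S^1}\Gcal\,d\theta\,dt'\le C\bigl(\|H(0)-h(0)\|_{H^1}^2+(1-\ell)^2\bigr).
\]
Apart from $\psi$ and $\beta$, the constant depends only on upper and positive lower bounds for $h$ and $H$, on $\|\Theta\|_{L_1((0,T)\times S^1)}$ and, if $m\neq0$, on the above norm of $\partial_\theta Q_0(h,w)$.
\end{proposition}

\begin{proof}
Let $d=H-h$, $j=\ell Q_1(h,w)$ and $\mathcal R=e[d]+\|\Pi_1d\|_{L_2}^2+\lambda$. By \eqref{eq:norms}, $\mathcal R\simeq\|d\|_{H^1}^2+\lambda$. Since $\partial_td+\partial_\theta(J_1-j)=0$, the chain rule \eqref{eq:chain} and \eqref{eq:R2} give
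\begin{align*}
\mathcal R(t)\le C\|d(0)\|_{H^1}^2&-\int_0^t\!\int_{S^1}\Bigl(\int_0^HG(k,\sigma)\,dy+mJ_0+(J_1-j)(W-w)\Bigr)\\
&+2\int_0^t\!\int_{S^1}(J_1-j)\,\partial_\theta\Pi_1d .
\end{align*}
By \eqref{eq:ident}, the first integrand equals
\[
\Gcal+m\,Q_0(h,w)+m\bigl(Q_0(H,w)-Q_0(h,w)\bigr)+(W-w)\bigl(Q_1(H,w)-j\bigr).
\]
Put $\Lambda(t)=\|d(t)\|_{H^1}+1-\ell$. By \eqref{eq:Q},
\[
|Q_0(H,w)-Q_0(h,w)|+|Q_1(H,w)-j|\le C\Lambda N^\alpha,\qquad|\partial_\theta\Pi_1d|\le C\Lambda .
\]
In view of \eqref{eq:coerc}, the last two terms of the first integrand, and the whole second integrand, are together bounded in modulus by
\[
C\Lambda\sqrt{\Gcal\Theta}+C\Lambda^2\Theta\le\tfrac12\Gcal+C\Lambda^2\Theta .
\]
The term $mQ_0(h,w)$ is estimated by \eqref{eq:R1}. We arrive at
\[
\mathcal R(t)+\frac12\int_0^t\!\int_{S^1}\Gcal\le C\|d(0)\|^2_{H^1}+C\int_0^t\bigl(\|\Theta\|_{L_1(S^1)}+\|\partial_\theta Q_0(h,w)\|_{L_\infty}\bigr)\bigl(\mathcal R+(1-\ell)^2\bigr)dt',
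\]
where the norm of $\partial_\theta Q_0$ is absent if $m=0$. Gronwall's lemma completes the proof.
\end{proof}

\subsection{Well-posedness and regularity}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:TF}}]
(i) \emph{Uniqueness} follows from Proposition \ref{prop:stab} with $m=0$ and $\ell=1$.

(ii) \emph{Existence.} Choose a compact interval in $(0,\infty)$ whose interior contains the range of $h_0$. Define $\widetilde Q(h,w)$ by projecting the first argument of $Q_1$ onto this interval. For any $T>0$, consider the Galerkin problem
\[
\partial_th_n+\Pi_n\partial_\theta j_n=0,\qquad j_n=\widetilde Q(h_n,w[h_n]),\qquad h_n(0)=\Pi_nh_0 .
\]
By \eqref{eq:Q} we have $\frac d{dt}E[h_n]\le C-c\|w[h_n]\|_{L_p}^p$, and clearly $\|\partial_t\Pi_1h_n\|_{L_2}\le C\|j_n\|_{L_1}$. So $h_n$ is bounded in $\Xcal_T$ and $j_n$ is bounded in $L_q$. Along a subsequence, $h_n\to h$ uniformly, $w[h_n]\rightharpoonup w[h]$ in $L_p$ and $j_n\rightharpoonup j$ in $L_q$. By \eqref{eq:chain},
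\[
\limsup_{n\to\infty}\int_0^T\!\!\int_{S^1}j_n\,w[h_n]\le e[h_0]-e[h(T)]=\int_0^T\!\!\int_{S^1}j\,w[h].
\]
Since $\widetilde Q$ is monotone in $w$, we obtain $\int_0^T\int_{S^1}(j-\widetilde Q(h,f))(w[h]-f)\ge0$ for all $f\in L_p$. Minty's argument gives $j=\widetilde Q(h,w[h])$. By continuity the projection is inactive for a short time, so $h$ is a positive weak solution for a short time.

Let $h$ now be the maximal solution, defined on $[0,T_\ast)$. The function $(\sigma-\beta)\psi(\sigma)$ is bounded below, so $wQ_1(h,w)\ge-Ch$ with $C$ independent of $h$. Hence $e[h(t)]\le e[h_0]+Ct$. Positivity gives $\|\Pi_1h\|_{L_2}\le C\bar h_0$, so $h$ is bounded on bounded time intervals. Suppose that $T_\ast<\infty$ and $\inf h>0$. Repeat the construction on $[0,T_\ast+1]$, with an interval whose interior contains $[\inf h,\sup h]$. By uniqueness and continuity, the result extends $h$ beyond $T_\ast$ as a positive weak solution. This is a contradiction.

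(iii) \emph{Regularity in time.} We compare $h$ with its time dilations, in the spirit of B\'enilan and Crandall \cite{BC}. Fix $T<T_\ast$. Proposition \ref{prop:stab}, applied to $h$ and $t\mapsto h(\ell t)$, gives
\[
\|h(t)-h(\ell t)\|_{H^1}\le C(1-\ell),\qquad t\in[0,T],\quad\ell\in[\tfrac12,1].
\]
Hence $h\colon(0,T]\to H^1(S^1)$ is locally Lipschitz, and $\|\partial_th\|_{H^1}\le C/t$.

(iv) \emph{Regularity in space.} Let $w=w[h]$ and $j=Q_1(h,w)$. By step (iii), $\int_{S^1}jw=-\frac d{dt}e[h]\le C/t$. Together with \eqref{eq:Q} and $j_\theta=-\partial_th$, this gives
\[
\|h\|_{W^3_p}\le Ct^{-1/p},\qquad\|j\|_{L_1}\le Ct^{-1+1/p},\qquad\|j\|_{H^2}\le Ct^{-1}.
\]
The Gagliardo--Nirenberg inequalities yield
\begin{align*}
\|j_\theta\|_{L_\infty}&\le C\|j\|_{H^2}^{4/5}\|j\|_{L_1}^{1/5}\le Ct^{-1+\frac1{5p}},\\
\|j\|_{L_\infty}&\le C\|j\|_{H^2}^{2/5}\|j\|_{L_1}^{3/5}\le Ct^{-1+\frac3{5p}},\\
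\|h_\theta\|_{L_\infty}&\le C\|h\|_{W^3_1}^{1/3}\|h\|_{H^1}^{2/3}\le Ct^{-\frac1{3p}} .
\end{align*}
Let $(h,w,j)$ and $(h',w',j')$ be the values at two points of $S^1$. By \eqref{eq:Q} we have $N^\alpha\le C(1+|j|)$, and hence
\begin{equation}\label{eq:twopoint}
|Q_1(h,w)-Q_1(h,w')|\le|j-j'|+C(1+\|j\|_{L_\infty})|h-h'| .
\end{equation}
Since $\partial_wQ_0\simeq\partial_wQ_1$, the difference $|Q_0(h,w)-Q_0(h',w')|$ is bounded by a multiple of the same expression. Therefore
\[
\|\partial_\theta Q_0(h,w)\|_{L_\infty}\le C\|j_\theta\|_{L_\infty}+C(1+\|j\|_{L_\infty})\|h_\theta\|_{L_\infty}\le Ct^{-1+\frac1{5p}} .
\]
Finally, $w$ is bounded for $t$ bounded away from zero. By \eqref{eq:Q}, the left-hand side of \eqref{eq:twopoint} is then at least $c|w-w'|^{\max\{1,\alpha\}}$. This gives the asserted H\"older continuity with locally uniform bounds for almost every $t$, and by continuity for every $t\in(0,T]$.
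\end{proof}

\section{The limit $\eps\to0^+$. Convergence to the thin-film equation}\label{sec:limit}

We return to the setting of Proposition \ref{prop:bounds}. We pass to subsequences without relabelling, since the limit will turn out to be unique.

\begin{lemma}[Compactness]\label{lem:compact}
There are a continuous function $H\ge0$ on $[0,T]\times S^1$ with $H(0)=h_0$, functions $k$ and $\sigma$ of $(t,\theta,z)$, and measures $0\le\nu_2\le\nu_1$ on $[0,T]\times S^1$ with the following properties.
\begin{itemize}
\item[(i)] We have $h_\eps\to H$ in $L_\infty$, $\chi\to\one_{\{z<H\}}$ in $L_1$, and $\esssup_t\sup_{\Gamma(V_t)}|z-H(t,\theta)|\to0$.
\item[(ii)] On bounded sets, $\A u\cdot\ert\rightharpoonup k$ in $L_s$ and $S\cdot\ert\rightharpoonup\sigma$ in $L_{\min\{p,2\}}$. Moreover, $k\in L_q(\{z<H\})$, $\sigma\in L_p(\{z<H\})$ and $\sigma-\beta\in L_2(\{z>H\})$.
\item[(iii)] We have $\partial_tH+\partial_\theta\int_0^H(H-z)k\,dz=0$.
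\item[(iv)] We have $H\in L_\infty((0,T);H^1(S^1))$. After projection to the variables $(t,\theta)$,
\[
\frac{1-\tau_\theta}{\eps^2}\,V_t\,dt\overset\ast\rightharpoonup\frac12H_\theta^2\,d\theta\,dt+\nu_1,\qquad\frac{\tau_r^2}{2\eps^2}\,V_t\,dt\overset\ast\rightharpoonup\frac12H_\theta^2\,d\theta\,dt+\nu_2 .
\]
The time marginal of $\nu_1$ has a bounded density $\lambda$, and $e_\eps\overset\ast\rightharpoonup e[H]+\lambda$ in $L_\infty(0,T)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $a_\eps=u_\theta/(\eps r)$, where $u_\theta$ is the azimuthal velocity. Definition \ref{def:weak}\,(i) with $\varphi=\varphi(\theta)$ reads
\begin{equation}\label{eq:cont}
\partial_th_\eps+\partial_\theta\int\chi a_\eps\,dz=0 .
\end{equation}
By \eqref{eq:ubound}, the flux is bounded in $L_s$. Hence the mollifications of $h_\eps$ in $\theta$ at a fixed scale $\vartheta$ are equicontinuous on $[0,T]\times S^1$. By Lemma \ref{lem:geom}\,(i) they differ from $h_\eps$ by at most $C(\vartheta^{1/2}+\eps)$. So $h_\eps$ converges in $L_\infty$ to a continuous function $H$, and $H(0)=h_0$ by \eqref{eq:data}. The rest of (i) follows from Lemma \ref{lem:geom}.

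Statement (ii) follows from the bound on $D_\eps$ and lower semicontinuity.

We have $\A u\cdot\ert=r^2\partial_za_\eps+r^{-1}\partial_\theta u_r$, and $a_\eps=0$ at $z=0$. By \eqref{eq:ubound}, $a_\eps$ is bounded and $u_r\to0$ in $L_s$ on bounded sets. Hence $a_\eps\rightharpoonup\int_0^zk\,dz'$, and \eqref{eq:cont} yields (iii).

Lemma \ref{lem:geom}\,(iii) with $f=1$ and the bound on $X$ show that $H\in L_\infty((0,T);H^1(S^1))$. Now use the same inequality with smooth functions $f\ge0$ and $g$ of $(t,\theta)$. Let $\eps\to0$, and then let $g\to H_\theta$ in $L_2$. This shows that $\nu_2\ge0$. The inequality $\nu_2\le\nu_1$ follows from $\tau_r^2\le2(1-\tau_\theta)$. The last assertion follows from the bound on $X$ and Lemma \ref{lem:geom}\,(ii).
\end{proof}

The next lemma is the main step. Formally, the capillary term contains the cube of the slope, which the energy does not control. This contribution vanishes if the stream function of the test field is affine in $z$ near the interface.

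\begin{lemma}[Limit of the momentum balance]\label{lem:cap}
Let $\phi\in C_c^\infty((0,T)\times S^1\times(0,\infty))$ satisfy $\phi_{zz}=0$ in a neighbourhood of the graph of $H$. Then
\begin{equation}\label{eq:mom}
\int_0^T\!\!\int_{S^1}\!\int_0^\infty\sigma\,\phi_{zz}=\int_0^T\!\!\int_{S^1}\Bigl(H_\theta(\phi+\phi_{\theta\theta})+\frac32H_\theta^2\,\phi_{\theta z}\Bigr)+\int\phi_{\theta z}\,d(4\nu_2-\nu_1),
\end{equation}
where on the right-hand side $\phi$ and its partial derivatives are evaluated at $z=H(t,\theta)$.
\end{lemma}

\begin{proof}
We test the momentum balance with the solenoidal field $\xi=\eps r\phi_z\,e_\theta-\eps^2r^{-1}\phi_\theta\,e_r$ and divide by $\eps$. A computation gives
\[
\A\xi=2A_1(e_\theta\otimes e_\theta-e_r\otimes e_r)+A_2\,\ert,
\]
with
\[
A_1=\eps\phi_{\theta z}-\eps^2r^{-2}\phi_\theta,\qquad A_2=r^2\phi_{zz}-\eps^2r^{-2}\phi_{\theta\theta}.
\]
Since $|\partial_t\xi|\le C\eps$ and $|\nabla\xi|\le C$, the two inertial terms tend to zero by \eqref{eq:ubound}. The viscous term converges to the left-hand side of \eqref{eq:mom}.

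It remains to treat $\eps^{-3}\int_0^T\int\tau\otimes\tau:\nabla\xi\,dV_t\,dt$. The integrand is $A_1(\tau_\theta^2-\tau_r^2)+A_2\tau_r\tau_\theta$. For $f=\eps r\phi_z-\eps^2r^{-1}\phi$ we have
\[
\tau\cdot\nabla f=A_1\tau_\theta+\bigl(A_2+\eps^2r^{-2}(\phi+\phi_{\theta\theta})\bigr)\tau_r ,
\]
and $\int\tau\cdot\nabla f\,dV_t=0$ by \eqref{eq:bounds}. Subtracting this, we obtain the exact identity
\begin{align*}
-\eps^{-3}\!\int\tau\otimes\tau:\nabla\xi\,dV_t
&=\int\frac{A_1}\eps\,\frac{2\tau_r^2-(1-\tau_\theta)}{\eps^2}\,dV_t+\int\frac{A_2\tau_r}\eps\,\frac{1-\tau_\theta}{\eps^2}\,dV_t\\
&\quad+\int\frac{\phi+\phi_{\theta\theta}}{r^3}\,\frac{r\tau_r}\eps\,dV_t .
\end{align*}
We integrate in time. By Lemma \ref{lem:compact}\,(i) and (iv), the first term converges to the integral of $\phi_{\theta z}|_{z=H}$ against $\frac32H_\theta^2\,d\theta\,dt+4\nu_2-\nu_1$. For small $\eps$ we have $\phi_{zz}=0$ on $\Gamma(V_t)$ for almost every $t$. Thus $A_2=O(\eps^2)$ there, and the second term is $O(\eps)$. By \eqref{eq:forms}, the third term equals $-\iint\chi r^{-3}(\phi+\phi_{\theta\theta})_\theta$. Its time integral converges to
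\[
-\int_0^T\!\!\int_{S^1}\!\int_0^H(\phi+\phi_{\theta\theta})_\theta=\int_0^T\!\!\int_{S^1}H_\theta\,(\phi+\phi_{\theta\theta})|_{z=H}.
\]
This proves \eqref{eq:mom}.
\end{proof}

The restricted class of test functions is large enough to determine the stress.

\begin{proposition}\label{prop:relaxed}
Suppose that $H>0$ on $[0,T_1]\times S^1$, where $0<T_1\le T$. Then there is a function $m$ such that, for $t<T_1$,
\begin{equation}\label{eq:sigma}
\sigma=\beta+\one_{\{z<H\}}\bigl(m+(H-z)\,w[H]\bigr).
\end{equation}
Moreover, in the variable $y=H-z$, the quadruple $(H,k,m,\lambda)$ is a relaxed solution on $[0,T_1]$.
\end{proposition}

\begin{proof}
(i) \emph{The bulk.} For $\phi$ supported away from the graph of $H$, the right-hand side of \eqref{eq:mom} vanishes. So $\sigma$ is affine in $z$ on either side of the graph. Since $\sigma-\beta\in L_2(\{z>H\})$, we have $\sigma=\beta$ above the graph. Below it we write $\sigma=\beta+m+(H-z)W$, where $m,W\in L_p((0,T_1)\times S^1)$ because $H$ is bounded away from zero.

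Let $\phi=f(t,\theta)g(z)$ with $f\in C_c^\infty((0,T_1)\times S^1)$ and $g\in C_c^\infty((0,\infty))$. Then the left-hand side of \eqref{eq:mom} equals
\[
\int_0^{T_1}\!\!\int_{S^1}f\,\bigl(m\,g'(H)+Wg(H)\bigr).
\]

(ii) \emph{Normal stress.} Take $g=1$ near the range of $H$. We obtain $\int fW=\int H_\theta(f+f_{\theta\theta})$, that is, $W=w[H]$. Hence $H\in L_p((0,T_1);W^3_p(S^1))$. By Lemma \ref{lem:compact}\,(iii) and the chain rule, $H\in\Xcal_{T_1}$.

(iii) \emph{Tangential stress.} Take $g(z)=z$ near the range of $H$. Integration by parts shows that
\[
\int_{S^1}\Bigl(HH_\theta(f+f_{\theta\theta})+\frac32H_\theta^2f_\theta\Bigr)d\theta=\int_{S^1}HWf\,d\theta .
\]
Thus \eqref{eq:mom} reduces to $\int mf=\int f_\theta\,d(4\nu_2-\nu_1)$. Since $|4\nu_2-\nu_1|\le3\nu_1$, this gives \eqref{eq:R1} for almost every $t$ and all $f$ in a countable dense subset of $C^1(S^1)$. By approximation it holds for all Lipschitz functions.

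(iv) \emph{Energy.} For $t\le T_1$ let
\[
\Phi(t)=\int_0^t\!\int_{S^1}\!\int_0^H\bigl(\Psi^\ast(k)+\Psi(\sigma)-\beta k\bigr).
\]
By convexity, $\liminf\int_0^tI_\eps^-\ge\Phi(t)$. Since $\sigma=\beta$ above the graph, $\int_0^tI^0_\eps\to0$. Hence \eqref{eq:energy} and \eqref{eq:Ilow} give
\begin{equation}\label{eq:limsup}
\limsup_{\eps\to0}\Ecal_\eps(t)\le e[h_0]-\Phi(t),\qquad0\le t\le T_1 .
\end{equation}
As $e_\eps\le\Ecal_\eps\le K$, Fatou's lemma and Lemma \ref{lem:compact}\,(iv) yield $e[H]+\lambda\le e[h_0]-\Phi$ almost everywhere. The integrand of $\Phi$ equals $G(k,\sigma)+(m+yW)k$. By \eqref{eq:chain}, therefore,
\begin{equation}\label{eq:Phi}
\Phi(t)=\int_0^t\!\int_{S^1}\Bigl(\int_0^HG(k,\sigma)\,dy+mJ_0\Bigr)+e[h_0]-e[H(t)] .
\end{equation}
This proves \eqref{eq:R2}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
(i) Let $T_1\in(0,T]$ be maximal such that $H\ge\frac12\min_{[0,T]\times S^1}h$ on $[0,T_1]\times S^1$. By Proposition \ref{prop:relaxed} and \eqref{eq:reg}, we can apply Proposition \ref{prop:stab} with $\ell=1$. It gives $H=h$, $\lambda=0$ and $\Gcal=0$ on $[0,T_1]$. By continuity, $T_1=T$. From $\Gcal=0$ we obtain $m=0$ and $k=\psi(\sigma)$ in $\{z<h\}$. Statement (i) now follows from Lemma \ref{lem:compact}\,(i), because every ray meets $\Gamma_\eps(t)$ and $r=1+\eps z+O(\eps^2)$.

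(ii) By \eqref{eq:Phi}, $\Phi(t)=e[h_0]-e[h(t)]$. So \eqref{eq:limsup} reads $\limsup\Ecal_\eps(t)\le e[h(t)]$ for every $t$. This bound is uniform in $t$, because $\Ecal_\eps(t)-Ct$ is non-increasing by \eqref{eq:Ilow} and $e[h(\cdot)]$ is continuous.

For the lower bound, use Lemma \ref{lem:geom}\,(ii) and (iii) with $f=1$ and $g=\partial_\theta\Pi_nh(t)$. For every fixed $n$ this gives, uniformly for almost every $t$,
\[
e_\eps(t)\ge\tfrac12\|\partial_\theta\Pi_nh(t)\|_{L_2}^2-\tfrac12\|h(t)\|_{L_2}^2-o(1).
\]
Moreover, $\Pi_nh\to h$ in $C([0,T];H^1(S^1))$. With \eqref{eq:energy} we conclude that
\begin{equation}\label{eq:sandwich}
e[h(t)]-o(1)\le e_\eps(t)\le e_\eps(t)+\frac12\int_\Omega\rho|v|^2dx\le\Ecal_\eps(t)\le e[h(t)]+o(1),
\end{equation}
uniformly for almost every $t$. This proves (ii).

(iii) By continuity, \eqref{eq:sandwich} gives $\Ecal_\eps(T)\to e[h(T)]$. Hence
\[
\limsup_{\eps\to0}\int_0^T(I^-_\eps+I^+_\eps)\,dt\le\Phi(T).
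\]
So $\int_0^TI_\eps^+\to0$, and there is no loss in the lower semicontinuity used for \eqref{eq:limsup}. In particular, the weak limits of $\chi S$ and $\chi\A u$ are multiples of $\ert$, and the integrals of $\Psi(|\chi S|)$ and $\Psi^\ast(|\chi\A u|)$ converge to those of the limits.

We use Visintin's theorem \cite{Vi}: if $f_n\rightharpoonup f$ in $L_1$ on a set of finite measure, $\varphi\ge0$ is strictly convex and $\int\varphi(f_n)\to\int\varphi(f)<\infty$, then $f_n\to f$ and $\varphi(f_n)\to\varphi(f)$ in $L_1$. By the growth of $\Psi$ and $\Psi^\ast$, this gives the first two convergences in (iii).

Together with $\int_0^TI^+_\eps\to0$, they show that $\A u\to k\,\ert$ strongly in $L_s$ on bounded sets. Let $\tilde k$ be a smooth approximation of $k$ in $L_s$ on such a set, and let $\tilde a=\int_0^z\tilde k\,dz'$. Then $\A(\eps\tilde a\,x^\perp)=\tilde k\,\ert+O(\eps)$. Apply \eqref{eq:korn} to $u-\eps\tilde a\,x^\perp$ with $d=M\eps$, let $\eps\to0$, and then let $\tilde k\to k$. This gives the third convergence.

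The limits do not depend on the subsequence, so the whole family converges.
\end{proof}

\section{Long-time asymptotics of the Navier--Stokes interface}\label{sec:long}

When the cylinders are at rest, no energy enters the system. Convergence on bounded time intervals then extends to all times, up to translations.

\begin{theorem}\label{thm:uniform}
In Theorem \ref{thm:main}, let $\omega_\eps=0$ and let the weak solutions be global. Suppose that $T_\ast=\infty$ and that $E[h(t)]\to0$ as $t\to\infty$. Then
\[
\lim_{\eps\to0}\ \esssup_{t>0}\ \inf_{x_0\in\R^2}\ \eps^{-1}d_{\mathcal H}\bigl(\Gamma_\eps(t)-x_0,\{r=1+\eps h(t,\theta)\}\bigr)=0 .
\]
\end{theorem}

\begin{proof}
Fix $T>0$. Times $t<T$ are covered by Theorem \ref{thm:main}. Since $U_\eps=0$, we have $I_\eps\ge0$. For almost every $t\ge T$, therefore,
\[
e_\eps(t)\le\Ecal_\eps(T)=e[h(T)]+o(1).
\]
Choose any such times $t_\eps\ge T$ at which the varifold is connected. By Lemma \ref{lem:geom}, a subsequence of $h_\eps(t_\eps)$ converges uniformly to a function $g\ge0$ with $\bar g=\bar h_0$ and $e[g]\le e[h(T)]$. Moreover, $\Gamma_\eps(t_\eps)$ has Hausdorff distance $o(\eps)$ from the curve $r=1+\eps g$. By \eqref{eq:norms},
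\[
\|g-\Pi_1g\|_{L_\infty}\le C\sqrt{E[h(T)]}.
\]
The same bound holds for $h(t_\eps)$, because $E[h]$ is non-increasing when $\beta=0$.

For bounded $c_1,c_2$, the curve $r=1+\eps(\bar h_0+c_1\cos\theta+c_2\sin\theta)$ is $O(\eps^2)$-close to the circle of radius $1+\eps\bar h_0$ with center $\eps(c_1,c_2)$. Hence $\Gamma_\eps(t_\eps)$ and the curve $r=1+\eps h(t_\eps)$ each have distance at most $\eps(C\sqrt{E[h(T)]}+o(1))$ from a circle of this radius. Letting $T\to\infty$ completes the proof.
\end{proof}

For equation \eqref{eq:PL} with $\alpha>1$, Lienstromberg and Vel\'azquez prove the following \cite[Theorem 6.1 and Lemma 7.1 of the arXiv version]{LV}. Given $\bar h_0>0$, there is $\eta_0>0$ such that for $\|h_0-\bar h_0\|_{H^1}\le\eta<\eta_0$ there exists a global positive weak solution with
\[
\|h(t)-\Pi_1h(t)\|_{H^1}\le C\eta\,(1+\eta^{\alpha-1}t)^{-\frac1{\alpha-1}} .
\]
By Theorem \ref{thm:TF}, this is the solution that appears in Theorem \ref{thm:uniform}. Their decay law therefore carries over to the two-fluid flow.

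\begin{corollary}\label{cor:decay}
Let $\psi(\sigma)=|\sigma|^{\alpha-1}\sigma$ with $\alpha>1$, let $\omega_\eps=0$, and let $\|h_0-\bar h_0\|_{H^1}\le\eta<\eta_0$. Consider any global weak solutions of \eqref{eq:NS} whose data have the profile $h_0$. Then, for almost every $t>0$, there is a circle $\mathcal C_\eps(t)$ of radius $1+\eps\bar h_0$ such that
\[
\eps^{-1}d_{\mathcal H}\bigl(\Gamma_\eps(t),\mathcal C_\eps(t)\bigr)\le\frac{C\eta}{(1+\eta^{\alpha-1}t)^{\frac1{\alpha-1}}}+o(1),
\]
where the term $o(1)$ tends to zero as $\eps\to0$, uniformly in $t$.
\end{corollary}

\end{document}
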